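# A short proof of the characterization of tangent quasicircles and quasiannuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntalampekos characterized the pairs of quasidisks that a quasiconformal map of the sphere can take to a pair of round disks, with bounds independent of their relative position. We give a short proof of the full quantitative theorem, for both tangent and non-tangent pairs. It consists of two elementary lemmas and uses only classical facts.

## 1. Introduction

Closures are taken in the sphere $\widehat{\mathbb C}$, and $\chi$ is the chordal metric. A *disk* is an open round disk in $\widehat{\mathbb C}$. A *$K$-quasidisk* is the image of a disk under a $K$-quasiconformal homeomorphism of $\widehat{\mathbb C}$.

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism between metric spaces is *$\eta$-quasisymmetric* if, whenever three distinct points have $d(x,y)/d(x,z)=t$, the corresponding ratio for their images is at most $\eta(t)$. It is *$\eta$-quasi-Möbius* if the same holds for the cross ratios $\frac{d(x,z)\,d(y,w)}{d(x,w)\,d(y,z)}$. Both classes are closed under composition and inversion, with control of $\eta$. Chordal and Euclidean cross ratios coincide and are Möbius invariant.

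A *$K$-pair* is a pair $(U,V)$ of $K$-quasidisks whose closures have at most one common point. For such a pair put
$$D=\widehat{\mathbb C}\setminus\overline U,\qquad X=D\setminus V,\qquad \Gamma=\partial V\setminus\overline U\subset X .$$
Let $\rho_D$ be the hyperbolic density of $D$. The *relative hyperbolic metric*, denoted by $d_{V,U}$ in [N1], is
$$d(x,y)=\inf_\gamma\int_\gamma\rho_D\,ds\qquad(x,y\in\Gamma),$$
where $\gamma$ ranges over the rectifiable curves in $X$ from $x$ to $y$.

**Theorem** (Ntalampekos [N1, Theorems 1.1–1.3]). *For a $K$-pair $(U,V)$ the following are quantitatively equivalent.*

*(i) Some quasiconformal homeomorphism of $\widehat{\mathbb C}$ maps $U$ and $V$ onto disks.*

*(ii) The identity $(\Gamma,d)\to(\Gamma,\chi)$ is quasi-Möbius.*

*If $\overline U\cap\overline V=\{\infty\}$, they are also quantitatively equivalent to each of the following.*

*(i′) Some quasiconformal homeomorphism of $\mathbb C$ maps $U$ and $V$ onto half-planes.*

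*(ii′) The identity $(\Gamma,d)\to(\Gamma,|\cdot|)$ is quasisymmetric.*

"Quantitatively" means that the dilatation or distortion function in the conclusion depends only on $K$ and on the one in the hypothesis.

### Previous work

Herron [Her] proved (i) for quasidisks with disjoint closures, with a dilatation bound that depends on their relative distance. The theorem above removes this dependence. Together with [N2], it characterizes the quasiconformal images of Schottky sets. It is surveyed in [N3], and Luo and Ntalampekos [LN] apply it to Julia sets. The only proof I know of is the original one.

That proof first shows that (ii) is quasiconformally invariant. It then makes $V$ round, maps the region between $U$ and $V$ conformally onto a strip or an annulus, and fills in $V$ by the Beurling–Ahlfors extension. We keep this outline.

Most of the work in [N1] lies in a comparison theorem, used both for the invariance and for the conformal map. It compares $d$ with the quasihyperbolic metric of a domain obtained by quasiconformal reflection in $\partial V$ (Corollary 3.10 there). This route requires:

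- distance estimates for quasiconformal reflections (Lemma 3.7);
- a ball-by-ball procedure for reflecting curves while keeping them rectifiable (Lemma 3.8);
- a separate analysis of relatively separated pairs (Lemmas 3.5 and 3.9);
- a proof that quasiconformal maps between domains are quasisymmetric in the quasihyperbolic metrics (Theorem 2.14), which rests on the Gehring–Osgood distortion theorem and Väisälä's theorem on weak quasisymmetry.

### What is new

Our proof needs neither the comparison theorem nor any of these four items.

**Lemma 1** proves the invariance directly on $X$, without crossing $\partial V$. At small scales $d(x,y)$ is comparable to $|x-y|/\operatorname{dist}(x,U)$, a ratio that quasisymmetry controls by definition. Large scales follow by chaining.

**Lemma 2** treats round $V$ by integrating Koebe's inequality for the conformal map. Its constants are absolute, whatever the distance between $U$ and $V$, and it serves both directions of the theorem. It also avoids the boundary analysis at the tangency point in [N1, Lemma 3.11].

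The chaining argument goes back to Gehring and Osgood [GO]. A division into small and large scales is used for domains in [N1, Theorem 2.14]. Estimates like (1) and (2) below are standard in quasiconvex spaces; see for example [HRWZ]. No result of [N1] is used.

## 2. Classical tools

For a domain $G\subsetneq\mathbb C$ write $\delta_G(z)=\operatorname{dist}(z,\mathbb C\setminus G)$. Besides plane topology and the conformal mapping theorems for simply and doubly connected domains, we use the following facts. All are quantitative.

**(F1) Koebe's theorem** [P, §1.3]. If $\phi:G\to G_0$ is a conformal bijection between proper subdomains of $\mathbb C$, then
$$\tfrac14\,\delta_{G_0}(\phi(z))\le|\phi'(z)|\,\delta_G(z)\le4\,\delta_{G_0}(\phi(z)).$$
If $G$ is simply connected, then $1/(2\delta_G)\le\rho_G\le2/\delta_G$.

**(F2) Quasisymmetry** [AIM, Ch. 3], [Hei, Ch. 11]. A $K$-quasiconformal homeomorphism of $\mathbb C$ is $C\omega$-quasisymmetric, where $\omega(t)=\max\{t^p,t^{1/p}\}$ and $C,p\ge1$ depend only on $K$. Quasisymmetric maps are quasi-Möbius [V, Theorem 3.2]. Hence quasiconformal homeomorphisms of $\widehat{\mathbb C}$ are quasi-Möbius.

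**(F3) Quasiconvexity.** If $V\subset\mathbb C$ is a $K$-quasidisk, then any $x,y\in\mathbb C\setminus V$ can be joined in $\mathbb C\setminus V$ by a curve of length at most $L|x-y|$, where $L=L(K)\ge1$. Indeed, $\mathbb C\setminus\overline V$ is a uniform domain ([MS], [GO, Corollary 3]), and quasiconvexity passes to the closure.

**(F4) Beurling–Ahlfors extension** [BA]. If $V$ is a disk, an orientation-preserving quasi-Möbius homeomorphism of $\partial V$ extends to a homeomorphism of $\overline V$ that is quasiconformal in $V$. (In suitable Möbius coordinates the boundary map is an increasing quasisymmetric homeomorphism of $\mathbb R$.)

**(F5) Removability and extension** [LV, §I.8]. Lines and circles are removable for quasiconformal homeomorphisms. A quasiconformal homeomorphism between disks extends, by reflection, to a quasiconformal homeomorphism of $\widehat{\mathbb C}$. By the definition of a quasidisk, such an extension therefore also exists for a quasiconformal homeomorphism between quasidisks.

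## 3. Quasiconformal invariance

The metric $d$ is Möbius invariant, so we may normalize a pair by $\infty\in\overline U$. Then $V\subset D\subset\mathbb C$. Write $\delta=\delta_D$, and for $x,y\in X$ put
$$k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{\delta},\qquad q(x,y)=\frac{|x-y|}{\delta(x)},$$
where $\gamma$ again ranges over the rectifiable curves in $X$ from $x$ to $y$. By (F1), $k/2\le d\le2k$ on $\Gamma$, so it suffices to estimate $k$.

At arclength $s$ along a curve starting at $x$ we have $\delta\le\delta(x)+s$. Hence
$$k\ge\log(1+q).\tag{1}$$
If $q\le1/(2L)$, the curve given by (F3) has length at most $\delta(x)/2$. So $\delta\ge\delta(x)/2$ on it, and it lies in $X$. Together with (1), this gives
$$q/2\le k\le2Lq\le1\qquad\text{whenever } q\le 1/(2L).\tag{2}$$
Since $\Gamma$ is connected, (1) and (2) show in particular that $d$ is finite and induces the usual topology on $\Gamma$.

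**Lemma 1.** *Let $(U,V)$ be a $K$-pair and $f$ a $K$-quasiconformal homeomorphism of $\widehat{\mathbb C}$. Mark the objects belonging to the pair $(f(U),f(V))$ with a tilde. Then $f:(\Gamma,d)\to(\tilde\Gamma,\tilde d)$ is quasisymmetric, with a distortion function depending only on $K$.*

*Proof.* Composing with Möbius maps, assume $\infty\in\overline U$ and $f(\infty)=\infty$. Take $C,p,\omega$ from (F2), and take $L$ so that (F3) holds for both $V$ and $f(V)$. Constants in $\lesssim$ and $\asymp$ depend only on $K$. For $x,y\in X$ abbreviate $k=k(x,y)$ and $\tilde k=\tilde k(f(x),f(y))$, and likewise $q$ and $\tilde q$.

Choose $u\in\overline U\cap\mathbb C$ with $|f(x)-f(u)|=\tilde\delta(f(x))$. Since $|x-u|\ge\delta(x)$, (F2) gives $\tilde q\le C\omega(q)$. The same argument for $f^{-1}$ gives $q\le C\omega(\tilde q)$.

Fix $\varepsilon=\varepsilon(K)>0$ with $C\omega(e^\varepsilon-1)\le1/(2L)$. Call $(x,y)$ *near* if $\min\{k,\tilde k\}\le\varepsilon$, and *far* otherwise.

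If $(x,y)$ is near, then by (1) one of $q,\tilde q$ is at most $e^\varepsilon-1$. So both are at most $1/(2L)$, and (2) yields
$$k\asymp q,\qquad\tilde k\asymp\tilde q,\qquad k,\tilde k\le1,\qquad k^p\lesssim\tilde k\lesssim k^{1/p}.\tag{3}$$

Suppose $x,y\in\Gamma$ and $(x,y)$ is far. Join $x$ to $y$ in $X$ by a curve with $\int ds/\delta<2k$. Cut it into $\lceil2k/\varepsilon\rceil\le3k/\varepsilon$ pieces, each with $\int ds/\delta\le\varepsilon$. The endpoints of each piece are near, so their images are at $\tilde k$-distance at most $1$. The triangle inequality gives $\tilde k\le3k/\varepsilon$. By symmetry,
$$\tilde k\asymp k.\tag{4}$$

Now let $x,y,z\in\Gamma$ be distinct. Put $a=k(x,y)$ and $b=k(x,z)$, and let $\tilde a,\tilde b$ be the corresponding distances between the images. We apply (3) and (4) to $(x,y)$ and $(x,z)$.

- If both are near, then
$$\frac{\tilde a}{\tilde b}\asymp\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\lesssim\omega\Big(\frac{|x-y|}{|x-z|}\Big)\asymp\omega\Big(\frac ab\Big).$$
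- If both are far, then $\tilde a/\tilde b\asymp a/b$.
- If only $(x,y)$ is near, then $b>\varepsilon$, so $\tilde a/\tilde b\lesssim a^{1/p}/b\lesssim(a/b)^{1/p}$.
- If only $(x,z)$ is near, then $a>\varepsilon$, so $\tilde a/\tilde b\lesssim a/b^p\lesssim(a/b)^p$.

In every case $\tilde a/\tilde b\lesssim\omega(a/b)$. ∎

## 4. The metric when $V$ is round

If $V$ is a disk, a Möbius map puts the pair in one of two *standard positions*. In each we name the reflection $\sigma$ in $\partial V$ and a *model* $U_0$ for $U$.

**(T)** $V=\{\operatorname{Im}z<0\}$ and $\overline U\cap\overline V=\{\infty\}$. Here $\Gamma=\mathbb R$ and $\sigma(z)=\bar z$. The model is $U_0=\{\operatorname{Im}z>1\}$.

**(A)** $V=\{|z|<1\}$, $\overline U\cap\overline V=\emptyset$ and $\infty\in U$. Here $\Gamma$ is the unit circle and $\sigma(z)=1/\bar z$. The models are $U_0=\{|z|>R\}\cup\{\infty\}$ with $R>1$.

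If $U$ is also a disk, we can arrange that $U$ is a model. The subscript $0$ marks objects belonging to the pair $(U_0,V)$.

**Lemma 2.** *Let $(U,V)$ be in standard position. There are a model $U_0$, a number $\lambda>0$ and a homeomorphism $\phi:X\to X_0$ with the following properties. The map $\phi$ is conformal in $X\setminus\Gamma$, it maps $\Gamma$ onto itself preserving orientation, and*
$$d(x,y)\asymp\lambda\,|\phi(x)-\phi(y)|\qquad(x,y\in\Gamma)\tag{5}$$
*with absolute constants. If $U$ is a model, we can take $\phi=\mathrm{id}$.*

*Proof.* **The map.** Let
$$Z=X\cup\sigma(X)=\widehat{\mathbb C}\setminus\big(\overline U\cup\sigma(\overline U)\big)\subset\mathbb C .$$
The closed Jordan regions $\overline U$ and $\sigma(\overline U)$ share at most one point, so $Z$ is connected by Janiszewski's theorem [P, §1.1].

In case (T), $Z$ is simply connected. Let $\phi$ map it conformally onto $Z_0=\{|\operatorname{Im}w|<1\}$ with $\phi(0)=0$ and $\phi'(0)>0$. By uniqueness, $\phi$ commutes with $\sigma$.

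In case (A), $Z$ is a ring domain with nondegenerate complementary components. Let $\phi$ map it conformally onto an annulus $Z_0=\{1/R<|w|<R\}$. The anticonformal automorphisms of $Z_0$ are $c\bar w$ and $c/\bar w$ with $|c|=1$. Among these only $\sigma$ fixes a Jordan curve pointwise, so again $\phi\sigma\phi^{-1}=\sigma$.

In both cases $\phi$ therefore maps the fixed set $\Gamma$ of $\sigma$ onto itself. Since $Z_0\setminus\Gamma$ has two components, so does $Z\setminus\Gamma$, and these must be $X\setminus\Gamma$ and its reflection. In case (T), $\phi'(0)>0$ gives $\phi(X)=X_0$. In case (A) this holds after replacing $\phi$ by $1/\phi$ if necessary. As $\phi$ preserves the sides of $\Gamma$, it preserves its orientation. If $U$ is a model, we take $U_0=U$ and $\phi=\mathrm{id}$.

**The estimate in case (T).** A point of $X$ is at least as close to $\overline U$ as to $\sigma(\overline U)$, so $\delta_Z=\delta$ on $X$. Also $\delta_{Z_0}\le1$, with equality on $\mathbb R$. By (F1),
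$$|\phi'|\le\frac4\delta\ \text{ on }X,\qquad|\phi'|\ge\frac1{4\delta}\ \text{ on }\mathbb R .$$
For real $x<y$, integrate the first inequality along an arbitrary curve in $X$ from $x$ to $y$, and the second along $[x,y]$. This gives
$$\tfrac14|\phi(x)-\phi(y)|\le k(x,y)\le\int_x^y\frac{dt}{\delta(t)}\le4|\phi(x)-\phi(y)|,\tag{6}$$
which proves (5) with $\lambda=1$.

**The estimate in case (A).** Put $r=\operatorname{dist}(0,U)>1$ and $m=1-1/R$. We claim that
$$\delta_Z\ge\frac{\delta}{4r}\ \text{ on }X,\qquad\delta_Z\le\frac\delta r\ \text{ on }\Gamma.\tag{7}$$
Let $z\in X$ and $u\in\overline U$. For finite $u$, the identity $|z\bar u-1|^2-|z-u|^2=(|z|^2-1)(|u|^2-1)$ shows that
$$|z-\sigma(u)|\ge|z-u|/|u|,\quad\text{with equality if }z\in\Gamma .$$
Taking $u$ nearest to $z\in\Gamma$ gives the second part of (7). If $|u|\le2$, the same inequality gives $|z-\sigma(u)|\ge\delta(z)/2$. If $2<|u|\le\infty$, then $|z-\sigma(u)|\ge|z|/2\ge\delta(z)/(4r)$, because $\delta(z)\le|z|+r\le2r|z|$. This proves the first part.

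In the annulus we have $\delta_{Z_0}(w)\le|w|-1/R\le|w|(1-R^{-2})\le2m|w|$, and $\delta_{Z_0}=m$ on $\Gamma$. So (F1) and (7) give
$$\Big|\frac{\phi'}{\phi}\Big|\le\frac{32\,mr}{\delta}\ \text{ on }X,\qquad|\phi'|\ge\frac{mr}{4\delta}\ \text{ on }\Gamma .$$
Let $x,y\in\Gamma$. Along any curve in $X$ from $x$ to $y$, the integral of $|\phi'/\phi|$ is at least the variation of $\arg\phi$, hence at least $|\phi(x)-\phi(y)|$. Along one of the two arcs of $\Gamma$ from $x$ to $y$, the integral of $|\phi'|$ is at most $\frac\pi2|\phi(x)-\phi(y)|$. Therefore
$$\tfrac1{32}|\phi(x)-\phi(y)|\le mr\,k(x,y)\le2\pi|\phi(x)-\phi(y)|,$$
which proves (5) with $\lambda=1/(mr)$. ∎

## 5. Proof of the theorem

Every step below is quantitative. The number $\lambda$ plays no role, since it cancels from ratios of distances.

Condition (i) is clearly preserved when a quasiconformal homeomorphism $f$ of $\widehat{\mathbb C}$ is applied to the pair. So is (ii), by Lemma 1 and (F2), because the identity of $\tilde\Gamma$ factors as
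$$(\tilde\Gamma,\tilde d)\xrightarrow{\ f^{-1}\ }(\Gamma,d)\xrightarrow{\ \mathrm{id}\ }(\Gamma,\chi)\xrightarrow{\ f\ }(\tilde\Gamma,\chi).$$
The same factorization with the Euclidean metric shows that (ii′) is preserved when $f(\infty)=\infty$.

**(i) ⇒ (ii) and (i′) ⇒ (ii′).** By invariance, we may assume that the pair is in standard position and that $U$ is a model. For the primed implication this is achieved by maps fixing $\infty$. Lemma 2 gives $d(x,y)\asymp\lambda|x-y|$. So the identity $(\Gamma,d)\to(\Gamma,|\cdot|)$ is quasisymmetric and changes cross ratios by a bounded factor.

**(ii) ⇒ (i).** Since $V$ is a quasidisk, we may assume by invariance that $V$ is a disk and that the pair is in standard position. This replaces $K$ by $K^2$. Take $\phi:X\to X_0$ from Lemma 2.

By (5), the $d$-cross ratio of four points of $\Gamma$ is comparable to the chordal cross ratio of their images under $\phi$. Thus (ii) says that $\phi^{-1}|_\Gamma$, and hence $\phi|_\Gamma$, is quasi-Möbius in the chordal metric. In case (T) set $\phi(\infty)=\infty$; by continuity, $\phi$ is then quasi-Möbius on all of $\partial V$.

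By (F4), $\phi|_{\partial V}$ extends to a homeomorphism of $\overline V$ that is quasiconformal in $V$. Gluing this extension to $\phi$ along $\Gamma$ gives a homeomorphism
$$F:\ D=X\cup V\ \longrightarrow\ X_0\cup V=D_0$$
that is quasiconformal off the line or circle $\Gamma$. By (F5), $F$ is quasiconformal in the quasidisk $D$ and extends to a quasiconformal homeomorphism of $\widehat{\mathbb C}$. This map takes $V$ onto the disk $V$ and $U$ onto the disk $U_0$.

**(ii′) ⇒ (ii) and (i) ⇒ (i′).** The first implication is part of (F2). For the second, postcompose the map in (i) with a Möbius map so that it fixes $\infty$. The two image disks then have $\infty$ on their boundaries, so they are half-planes. ∎

**Remark.** Inequality (6) makes the criterion explicit in position (T). Such a pair satisfies (i′) if and only if
$$x\longmapsto\int_0^x\frac{dt}{\operatorname{dist}(t,U)}$$
is quasisymmetric on $\mathbb R$, quantitatively. For example, let $U$ be the region above the graph of a positive $M$-Lipschitz function $g$. It is a quasidisk, being the image of a half-plane under a bi-Lipschitz shear, and $g(t)/\sqrt{1+M^2}\le\operatorname{dist}(t,U)\le g(t)$. So the criterion is that an antiderivative of $1/g$ be quasisymmetric. This recovers [N1, Theorem 1.5].

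## References

[AIM] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[BA] A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956), 125–142.

[GO] F. W. Gehring and B. G. Osgood, Uniform domains and the quasi-hyperbolic metric, *J. Analyse Math.* 36 (1979), 50–74.

[Hei] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[Her] D. A. Herron, The geometry of uniform, quasicircle, and circle domains, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 12 (1987), 217–227.

[HRWZ] M. Huang, A. Rasila, X. Wang and Q. Zhou, Semisolidity and locally weak quasisymmetry of homeomorphisms in metric spaces, arXiv:1409.5631.

[LN] Y. Luo and D. Ntalampekos, Uniformization of Julia sets of geometrically finite rational maps, arXiv:2610.21945.

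[LV] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[MS] O. Martio and J. Sarvas, Injectivity theorems in plane and space, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 4 (1979), 383–401.

[N1] D. Ntalampekos, Characterization of tangent quasicircles and quasiannuli, arXiv:2602.17236.

[N2] D. Ntalampekos, Quasiconformal characterization of Schottky sets, arXiv:2507.22658.

[N3] D. Ntalampekos, Uniformization problems in the plane: A survey, arXiv:2603.15098.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[V] J. Väisälä, Quasimöbius maps, *J. Analyse Math.* 44 (1984/85), 218–234.
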